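\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}

\title{\bf A Classification of Norms by Core-Sets and Approximation Schemes for $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euclidean ball admits core-sets of dimension independent size and a linear-time approximation scheme for $k$-center. Brandenberg and K\"onig showed that other symmetric containers need core-sets of size linear in the dimension. We determine where the dividing lines run.

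Let $X$ be an infinite-dimensional Banach space, and consider all containers that are sections of its unit ball up to a fixed distortion $\lambda>1$. With the containment problem as an oracle, $k$-center has an approximation scheme of linear cost if and only if $X$ is superreflexive. It has one of polynomial, dimension independent cost if and only if $X$ has nontrivial type, and one of quasi-polynomial cost if and only if $X$ has finite cotype. The lower bounds need no complexity assumption and hold for $k=2$.

For core-sets only three regimes occur: their size is bounded, polylogarithmic or linear in the dimension. Finally, a family of arbitrary containers that is closed under projections has dimension independent core-sets if and only if its asymmetry is bounded and it does not approximate cubes of all dimensions.
\end{abstract}

\section{Introduction}

Many covering and clustering tasks ask for a few small homothetic copies of one convex body that together contain a given point set. In high dimensions, a principal tool for them is the core-set. B\u{a}doiu, Har-Peled and Indyk \cite{BHI} showed that the smallest Euclidean ball around a set is approximately determined by a number of its points that depends only on the accuracy. From this they derived a linear-time approximation scheme for the Euclidean case of the following problem.

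\begin{problem}[$k$-center under homothetics]
Let $P\subset\R^d$ be a set of $n\ge2$ points and $C\subset\R^d$ a \emph{container}, i.e.\ a compact convex set with $0$ in its interior. Find the least $\rho\geq0$ such that
\[P\subset(c_1+\rho C)\cup\dots\cup(c_k+\rho C)\qquad\text{for some }c_1,\dots,c_k\in\R^d.\]
We denote this value by $\opt_k(P,C)$. The case $k=1$ is the \emph{containment problem}, and its value is written $R(P,C)$.
\end{problem}

A subset $S\subset P$ is an \emph{$\eps$-core-set} if $R(P,C)\le(1+\eps)R(S,C)$. Let $\kappa(C,\eps)$ be the least $m$ such that every $P$ has an $\eps$-core-set of at most $m$ points. Brandenberg and K\"onig \cite{BK} examined whether the Euclidean theory extends to other containers. They proved $\kappa(C,\eps)\le\lceil d/(1+\eps)\rceil+1$ and showed that for $\eps<1$ this is attained by $0$-symmetric containers. They closed by asking for natural classes of containers that satisfy an inequality forcing dimension independent core-sets.

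We classify the classes of the following kind. For a real Banach space $X$ and $\lambda>1$, let $\CC(X,\lambda)$ consist of all $0$-symmetric containers $C\subset\R^d$, with $d$ arbitrary, that admit a linear map $T:\R^d\to X$ with
\begin{equation}\label{eq:class}
\|x\|_C\le\|Tx\|\le\lambda\|x\|_C\qquad(x\in\R^d).
\end{equation}
The distortion $\lambda$ may be large or arbitrarily close to $1$. Accuracy is always measured with respect to $C$ itself, and the algorithms are not given $T$.

The container is accessed through a \emph{containment oracle}. Given a finite $S\subset\R^d$, it returns $R(S,C)$ and a center $c_S$ with $S\subset c_S+R(S,C)C$, at a charge of $|S|$. Distances are a special case, since $\|x-y\|_C=2R(\{x,y\},C)$. For a polytope given by inequalities, a call is a linear program.

An \emph{approximation scheme} receives $P$, $k$ and $\eps\in(0,1]$. It returns $k$ centers and a number $\rho\le(1+\eps)\opt_k(P,C)$ such that the corresponding copies of $\rho C$ cover $P$. Its \emph{cost} is the total charge plus the number of other operations on numbers and vectors. Our schemes are deterministic. Our lower bounds count only the charges, and they hold for randomized schemes with success probability $2/3$. Superreflexivity, type and cotype are recalled in Section~\ref{sec:found}.

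\begin{theorem}[Approximation schemes for $k$-center]\label{thm:center}
Let $X$ be an infinite-dimensional Banach space and $\lambda>1$, and let the containers range over $\CC(X,\lambda)$.
\begin{enumerate}
\item[(i)] If $X$ is superreflexive, there is a scheme of cost $f(k,\eps)\cdot n$. Otherwise, for every integer $m$ there is an $\eps>0$ for which every scheme has cost $\Omega(n^m)$ on instances with $k=2$ and $d=O(n)$.
\item[(ii)] If $X$ has nontrivial type, there is a scheme of cost $n^{k(2/\eps)^{O(1)}}$. Otherwise, for some $\eps>0$ every scheme has cost $2^{\Omega(n)}$ on instances with $k=2$ and unrestricted dimension.
\item[(iii)] If $X$ has finite cotype, there is a scheme of cost $\exp\big(k(2\log(2nd)/\eps)^{O(1)}\big)$. Otherwise, for some $\eps>0$ every scheme has cost $2^{\Omega(n)}$ on instances with $k=2$ and $d=O(n)$.
\end{enumerate}
The implied constants depend on $X$, $\lambda$ and $m$, and the lower bounds hold for infinitely many $n$.
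\end{theorem}

For core-sets, put $\kappa(d,\eps):=\max\{\kappa(C,\eps):C\in\CC(X,\lambda),\ C\subset\R^d\}$.

\begin{theorem}[Trichotomy for core-sets]\label{thm:core}
Let $X$ be an infinite-dimensional Banach space and $\lambda>1$.
\begin{enumerate}
\item[(i)] If $X$ has nontrivial type, then $\sup_d\kappa(d,\eps)=\eps^{-p/(p-1)+o(1)}$ as $\eps\to0$, where $p$ is the supremum of the types of $X^*$.
\item[(ii)] If $X$ has trivial type and cotype $q<\infty$, then for every sufficiently small $\eps$ and all $d\geq2$,
\[\Omega(\log d)\le\kappa(d,\eps)\le O\big((\log d/\eps)^q\big).\]
\item[(iii)] If $X$ has no finite cotype, then $\kappa(d,\eps)=\lceil d/(1+\eps)\rceil+1$ for $\eps<1$ and all large $d$.
\end{enumerate}
\end{theorem}

All four cases distinguished by these theorems occur.

\begin{center}
\begin{tabular}{l|l|l}
example of $X$ & core-set size & cost of $k$-center\\\hline
$L_p$, Schatten classes, $1<p<\infty$ & bounded & $f(k,\eps)\cdot n$\\
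nonreflexive spaces of type 2 \cite{James78} & bounded & $n^{f(k,\eps)}$\\
$L_1$, trace class & $(\log d)^{\Theta(1)}$ & quasi-polynomial in $nd$\\
$c_0$ & $\Theta(d)$ & exponential
\end{tabular}
\end{center}

In particular, dimension independent core-sets do not by themselves give a scheme as efficient as the Euclidean one. For families closed under projections we can dispense with both distortion and symmetry. Let $s(C):=R(-C,C)$ be the Minkowski asymmetry. Call $C\subset\R^h$ a \emph{$\delta$-cube} if some translate of it lies between $(1-\delta)[-1,1]^h$ and $[-1,1]^h$.

\begin{theorem}[Families closed under projections]\label{thm:proj}
Let $\mathcal F$ be a family of containers that is closed under surjective linear maps. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_{C\in\mathcal F}\kappa(C,\eps)<\infty$ for some $\eps<1$.
\item[(ii)] There are $L,q$ with $\kappa(C,\eps)\le L\eps^{-q}$ for all $C\in\mathcal F$ and $\eps\in(0,1]$.
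\item[(iii)] $\sup_{C\in\mathcal F}s(C)<\infty$, and for some $h$ and $\delta\in(0,1)$ no member of $\mathcal F$ is an $h$-dimensional $\delta$-cube.
\end{enumerate}
\end{theorem}

The closest earlier work concerns Helly's theorem without dimension, which Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT} proved in Euclidean space. Ivanov extended it to uniformly convex spaces \cite{Iv1}, obtained versions with a logarithmic loss for $\ell_1^d$ and the trace norm \cite{Iv2}, and showed that it holds exactly in spaces of nontrivial type \cite{Iv3}. Ivanov and Kadets \cite{IK} found the optimal exponent. The upper bound in Theorem~\ref{thm:core}(i) is essentially a consequence of \cite{Iv3}. The lower bounds of \cite{Iv3,IK} concern arbitrary convex sets and do not carry over directly to translates of one container. Indeed, $\ell_1^d$ has dimension independent core-sets \cite{CGJK}, although $\ell_1$ has trivial type. Lemma~\ref{lem:sim} bridges this gap.

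On the algorithmic side, Abbasi et al.\ \cite{Abbasi} extended the scheme of \cite{BHI} to metric spaces of bounded (algorithmic) scatter dimension, and Megiddo \cite{Megiddo} proved that covering by three cubes is NP-complete. We know of no earlier characterization of the norms that admit approximation schemes.

Section~\ref{sec:found} collects the tools. Section~\ref{sec:upper} constructs the core-sets and the schemes. Section~\ref{sec:lower} gives the lower bounds and completes the proofs of Theorems~\ref{thm:center} and~\ref{thm:core}. Section~\ref{sec:exact} treats classes without distortion.

\section{Geometric Foundations}\label{sec:found}

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$. The $\ell_p$-norm of $\alpha\in\R^h$ is $|\alpha|_p$, and $p'$ is the exponent conjugate to $p$. The closed unit ball of $X$ is $B_X$. For a container $C$, the gauge is $\|x\|_C=\min\{t\ge0:x\in tC\}$, and the polar $C^\circ$ is regarded as a set of linear functionals. As in \cite{BK}, the \emph{core-radii} are
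\[R_m(P,C):=\max\{R(S,C):S\subset P,\ |S|\le m+1\}.\]
By Helly's theorem, it makes no difference to $\kappa$ whether $P$ ranges over finite or over compact sets. Throughout, $\xi_1,\xi_2,\dots$ are independent uniform random signs.

\subsection{Type, Cotype and Superreflexivity}

A normed space $Y$ has \emph{type} $p\in[1,2]$, respectively \emph{cotype} $q\in[2,\infty)$, with constant $L$ if all finite sequences $(y_i)$ in $Y$ satisfy
\[\Big(\E\big\|\textstyle\sum\xi_iy_i\big\|^2\Big)^{1/2}\le L\Big(\sum\|y_i\|^p\Big)^{1/p},\quad\text{resp.}\quad\Big(\sum\|y_i\|^q\Big)^{1/q}\le L\Big(\E\big\|\sum\xi_iy_i\big\|^2\Big)^{1/2}.\]
Let $p(Y)$ be the supremum of the types of $Y$. The type is \emph{nontrivial} if $p(Y)>1$. A Banach space is \emph{superreflexive} if it has an equivalent uniformly convex norm. Vectors $y_1,\dots,y_h$ form a \emph{$\zeta$-copy of $\ell_p^h$} if
\[(1-\zeta)|\alpha|_p\le\big\|\textstyle\sum\alpha_iy_i\big\|\le|\alpha|_p\qquad(\alpha\in\R^h).\]
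We use the following classical theorems; see \cite{MS,PisierBook} for expositions.

\begin{proposition}[Facts from Banach space theory]\label{prop:facts}\
\begin{enumerate}
\item[(a)] \emph{(Dvoretzky; Maurey and Pisier \cite{MP}.)} An infinite-dimensional Banach space $Y$ contains $\zeta$-copies of $\ell_2^h$ and of $\ell_{p(Y)}^h$ for all $h$ and $\zeta>0$. If $Y$ has no finite cotype, the same holds for $\ell_\infty^h$.
\item[(b)] \emph{(Pisier \cite{Pisier73}.)} For all $h$ and $\zeta>0$ there are $p>1$ and $L$ such that every normed space without a $\zeta$-copy of $\ell_1^h$ has type $p$ with constant $L$. A Banach space has nontrivial type if and only if its dual does.
\item[(c)] \emph{(Pisier \cite{Pisier81}.)} If $\dim Y=d$ and $g:\{\pm1\}^m\to B_Y$, then $g_i:=\E\,\xi_ig(\xi)$ satisfy $(\E\|\sum\xi_ig_i\|^2)^{1/2}\le K\log(d+1)$ with an absolute constant $K$.
\item[(d)] \emph{(James \cite{James72}.)} If $X$ is superreflexive and $\theta>0$, there is a bound on the length $l$ of sequences $w_1,\dots,w_l\in B_X$ with
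\[\dist\big(\conv\{w_1,\dots,w_t\},\conv\{w_{t+1},\dots,w_l\}\big)\ge\theta\qquad\text{for all }t<l.\]
If $X$ is not superreflexive, then for every $l$ there are $w_1,\dots,w_l\in B_X$ and $g_1,\dots,g_l\in B_{X^*}$ with $g_i(w_j)=\frac12$ for $i\le j$ and $g_i(w_j)=0$ for $i>j$.
\end{enumerate}
\end{proposition}

Every finite-dimensional normed space embeds almost isometrically in some $\ell_\infty^h$. So if $X$ has no finite cotype, (a) shows that $\CC(X,\lambda)$ consists of all $0$-symmetric containers.

Suppose $a_1,\dots,a_h\in X^*$ form a $\zeta$-copy of $\ell_p^h$ with $\zeta<\frac12$. The image of $B_X$ under $(a_1,\dots,a_h)$ is convex and has support function $\|\sum\alpha_ia_i\|$. It therefore contains the open $\ell_{p'}$-ball of radius $1-\zeta$. Hence for every $\alpha\in\R^h$ there is an $x\in X$ with
\begin{equation}\label{eq:lift}
a_i(x)=\alpha_i\quad(i\in[h])\qquad\text{and}\qquad\|x\|\le(1-2\zeta)^{-1}|\alpha|_{p'}.
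\end{equation}

\subsection{Optimality Conditions}

By convex duality (cf.\ \cite[Theorem 2.3]{BK}), every finite set $S$ has a \emph{certificate}. It consists of functionals $a_x\in C^\circ$ and weights $\mu_x\ge0$, one for each $x\in S$, such that
\[\sum_{x\in S}\mu_x=1,\qquad\sum_{x\in S}\mu_xa_x=0,\qquad\sum_{x\in S}\mu_xa_x(x)=R(S,C).\]
Let $D\supset C$ be another container with $a_x\in D^\circ$ for all $x\in S$. Averaging the inequalities $a_x(x-c)\le\|x-c\|_D$ gives $R(S,D)\ge R(S,C)$. Therefore
\begin{equation}\label{eq:cert}
R(S,D)=R(S,C),\text{ and every center of $S$ for $C$ is also one for $D$.}
\end{equation}

\section{Small Core-Sets and Approximation Schemes}\label{sec:upper}

\subsection{Averaged Centers}

In this subsection $C$ need not be symmetric. Let $\|\cdot\|$ be the norm with unit ball $C-C$ and $\|\cdot\|_*$ its dual, and put
\[\beta_m(C):=\max\Big\{\E\Big\|\frac1m\sum_{i=1}^m\xi_ia_i\Big\|_*:\ \|a_1\|_*,\dots,\|a_m\|_*\le1\Big\}.\]
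For $0$-symmetric $C$ one may use $\|\cdot\|_C$ in place of $\|\cdot\|$. Fix a center $c_S$ for every finite set $S$. For a point $x_0$ and a tuple $\mathbf y=(y_1,\dots,y_{m-1})$, define the \emph{averaged center}
\[b(x_0,\mathbf y):=2^{-(m-1)}\sum_{I\subset[m-1]}c_{\{x_0\}\cup\{y_i:\,i\in I\}}.\]
That averaging over subsamples makes an arbitrary procedure stable was shown by Soloff, Barber and Willett \cite{SBW}. We combine this effect with the minimax and sampling steps that Moran and Yehudayoff \cite{MY} used for sample compression.

\begin{lemma}[Averaged centers]\label{lem:avg}
Let $-C\subset sC$, let $A\subset\R^d$ be finite, $x_0\in A$ and $r=R_m(A,C)$. There is a random tuple $\mathbf y\in A^{m-1}$ such that
\[\E\|x-b(x_0,\mathbf y)\|_C\le\big(1+2(1+s)\beta_m(C)\big)\,r\qquad\text{for every }x\in A.\]
In particular,
\begin{equation}\label{eq:radii}
R(A,C)\le\big(1+2(1+s)\beta_m(C)\big)R_m(A,C).
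\end{equation}
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to prove the bound for $\E\|y_m-b(x_0,(y_1,\dots,y_{m-1}))\|_C$, where $y_1,\dots,y_m$ are independent with an arbitrary common distribution on $A$. By symmetry, this expectation equals that of
\[\frac1m\sum_{i=1}^m\|y_i-b_i^-\|_C,\qquad\text{where }b_i^-:=b\big(x_0,(y_j)_{j\ne i}\big).\]
We bound this average for any fixed $y_1,\dots,y_m\in A$.

Let $c(\xi)$ be the chosen center of $\{x_0\}\cup\{y_i:\xi_i=1\}$. This set has at most $m+1$ points, so it lies in $c(\xi)+rC$. In particular, $\|c(\xi)-x_0\|\le r$. We have $b_i^-=\E[c(\xi)\mid\xi_i=-1]$. Put $b_i^+:=\E[c(\xi)\mid\xi_i=1]$. Convexity gives $\|y_i-b_i^+\|_C\le r$, and
\[b_i^+-b_i^-=2\,\E\,\xi_i\big(c(\xi)-x_0\big).\]
Choose $a_i$ with $\|a_i\|_*\le1$ and $a_i(b_i^+-b_i^-)=\|b_i^+-b_i^-\|$. Then
\[\frac1m\sum_i\|b_i^+-b_i^-\|=2\,\E\Big(\frac1m\sum_i\xi_ia_i\Big)\big(c(\xi)-x_0\big)\le2r\beta_m(C).\]
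Since $C-C\subset(1+s)C$, we have $\|\cdot\|_C\le(1+s)\|\cdot\|$, and the triangle inequality gives the first claim. For \eqref{eq:radii}, use $\E\,b(x_0,\mathbf y)$ as a center.
\end{proof}

\begin{lemma}[Decay of $\beta_m$]\label{lem:beta}
Let $C\in\CC(X,\lambda)$ be $d$-dimensional.
\begin{enumerate}
\item[(a)] If $X^*$ has type $p$ with constant $L$, then $\beta_m(C)\le\lambda L\,m^{-1/p'}$.
\item[(b)] If $X$ has cotype $q$ with constant $L$, then $\beta_m(C)\le\lambda LK\log(d+1)\,m^{-1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_m\in C^\circ$, and let now $\|\cdot\|_*$ be dual to $\|\cdot\|_C$.

(a) By \eqref{eq:class} and the Hahn--Banach theorem, $a_i=\tilde a_i\circ T$ with $\tilde a_i\in B_{X^*}$. Hence $\E\|\sum\xi_ia_i\|_*\le\lambda\E\|\sum\xi_i\tilde a_i\|\le\lambda Lm^{1/p}$.

(b) Let $g(\xi)\in C$ maximize $\sum\xi_ia_i$ over $C$, and put $g_i=\E\,\xi_ig(\xi)$. The norm $\|\cdot\|_C$ has cotype $q$ with constant $\lambda L$. By H\"older's inequality and Proposition~\ref{prop:facts}(c),
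\[\E\big\|\textstyle\sum\xi_ia_i\big\|_*=\sum a_i(g_i)\le m^{1-1/q}\big(\sum\|g_i\|_C^q\big)^{1/q}\le m^{1-1/q}\lambda LK\log(d+1).\qedhere\]
\end{proof}

\subsection{Nontrivial Type and Finite Cotype}

A core-set certifies a radius, but its own center may be far from covering the cluster. The next theorem recovers a good center from few points.

\begin{theorem}[A list of candidate centers]\label{thm:list}
Let $C\in\CC(X,\lambda)$ and $\beta_m(C)\le\eps/8$. Let $N>18\eps^{-2}\ln n$ or, if $X$ has type $p>1$ with constant $L$, alternatively $N\ge(4\lambda L/\eps)^{p'}$. Then for every nonempty $A\subset P$ there are $x_0\in A$ and $\mathbf y_1,\dots,\mathbf y_N\in A^{m-1}$ with
\[A\subset\frac1N\sum_{j=1}^Nb(x_0,\mathbf y_j)+(1+\eps)R(A,C)\,C.\]
Consequently, $k$-center can be approximated within $1+\eps$ at cost $n^{O(kmN)}$.
\end{theorem}

\begin{proof}
Put $r=R(A,C)$ and fix $x_0\in A$. Lemma~\ref{lem:avg} with $s=1$ provides a random averaged center $b$ with $\E\|x-b\|_C\le(1+\eps/2)r$ for all $x\in A$. Always $\|x_0-b\|_C\le r$. Let $b_1,\dots,b_N$ be independent copies of $b$, and let $\bar b$ be their mean.

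For $x\in A$ we have $0\le\|x-b\|_C\le3r$ and $\|x-\bar b\|_C\le\frac1N\sum_j\|x-b_j\|_C$. By Hoeffding's inequality, $\|x-\bar b\|_C>(1+\eps)r$ has probability at most $e^{-N\eps^2/18}$. For the first choice of $N$ this is less than $1/n$, so some outcome works for all $x\in A$.

For the second choice we use Maurey's argument \cite{Pisier81}. By symmetrization,
\[\E\|\bar b-\E b\|_C\le\frac2N\,\E\Big\|\sum_j\xi_j(b_j-x_0)\Big\|_C\le2\lambda LN^{-1/p'}r\le\frac{\eps r}2.\]
So some outcome has $\|\bar b-\E b\|_C\le\eps r/2$. Since $\|x-\E b\|_C\le(1+\eps/2)r$ for all $x\in A$, this outcome works.

The scheme computes $\frac1N\sum_jb(x_0,\mathbf y_j)$ for all $n^{1+N(m-1)}$ choices of $x_0\in P$ and $\mathbf y_j\in P^{m-1}$. Each choice takes at most $N2^m$ oracle calls of charge at most $m$. It then tries all $k$-tuples from this list and returns the best. The first claim, applied to the clusters of an optimal solution, gives the guarantee.
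\end{proof}

\begin{remark}[Earth mover distances]
The bound in Lemma~\ref{lem:beta}(b) is linear in $\lambda$, so the cost remains quasi-polynomial if $\lambda$ is polylogarithmic in $d$. The transportation norm over any metric space with $d+1$ points embeds linearly in $\ell_1$ with distortion $O(\log d)$ \cite{Charikar,FRT}. Thus, for fixed $k$, the $k$-center problem has a quasi-polynomial approximation scheme for every earth mover distance. The oracle is a linear program in this case.
\end{remark}

\subsection{Superreflexive Spaces}

The next scheme branches as in \cite{BHI}. It cannot rely on a uniformly convex norm, since none is given. Instead it consults the oracle for a new center only when all convex combinations of the earlier centers have failed. A similar use of threshold configurations occurs in online learning with an oracle \cite{Assos}.

Fix $\eps\in(0,1]$. A \emph{track} consists of a set $S\subset P$, a sequence of points $c_1,\dots,c_t$ and a \emph{proposal}. Initially $S=\emptyset$, $t=0$, and there is no proposal. Put $G_0=\emptyset$. For $t\geq1$ put $D_t=\lceil2t/\eps\rceil$, and let $G_t$ be the set of convex combinations of $c_1,\dots,c_t$ whose coefficients are multiples of $1/D_t$. To \emph{feed} a point to the track, add it to $S$ and proceed as follows.
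\begin{enumerate}
\item If $S\subset g+(1+\eps)C$ for some $g\in G_t$, make $g$ the proposal.
\item Otherwise call the oracle on $S$. If $R(S,C)>1$, the track \emph{fails}. If not, append $c_{t+1}:=c_S$ and make it the proposal.
\end{enumerate}

\begin{lemma}[Tracks are short]\label{lem:track}
Let $X$ be superreflexive and $C\in\CC(X,\lambda)$. Suppose that each point fed to a track, after the first, lies outside $g+(1+\eps)C$, where $g$ is the current proposal. Then at most $J=J(X,\lambda,\eps)$ points can be fed without failure.
\end{lemma}

\begin{proof}
Let $x_0$ be the first point fed. Then $\|c_i-x_0\|_C\le1$ for all $i$. Every probability vector in $\R^t$ is within $\ell_1$-distance $t/D_t\le\eps/2$ of one whose entries are multiples of $1/D_t$. So every point of $\conv\{c_1,\dots,c_t\}$ is within $\eps/2$ of $G_t$.

Let $c_1,\dots,c_l$ be the sequence at some moment, let $1\le t<l$, and let $S_t$ be the set $S$ at the time when $c_{t+1}$ was appended. Step 1 did not apply at that time. Hence each point of $\conv\{c_1,\dots,c_t\}$ has distance more than $1+\eps/2$ from some point of $S_t$. On the other hand, $S$ only grows, so each point of $\conv\{c_{t+1},\dots,c_l\}$ has distance at most $1$ from all points of $S_t$. The two convex hulls are therefore at least $\eps/2$ apart. Proposition~\ref{prop:facts}(d), applied to $w_i=T(c_i-x_0)/\lambda$ and $\theta=\eps/(2\lambda)$, bounds $l$ in terms of $X$, $\lambda$ and $\eps$.

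No proposal is repeated, because the point fed after it excludes it permanently. While the sequence has length $t$, the proposals lie in $G_t$, and $|G_t|\le(D_t+1)^t$. Summing over $t$ gives $J$.
\end{proof}

\begin{theorem}[A scheme of linear cost]\label{thm:linear}
If $X$ is superreflexive, then $k$-center has an approximation scheme of cost $f(k,\eps)\cdot n$ on $\CC(X,\lambda)$. The scheme does not depend on $X$ or $\lambda$; only $f$ does.
\end{theorem}

\begin{proof}
We first describe a test that, given $r\ge\opt_k(P,C)$, finds a cover of radius $(1+\eps)r$. Scale $P$ so that $r=1$, and start with $k$ empty tracks. If the copies of $(1+\eps)C$ around the current proposals cover $P$, stop. Otherwise pick an uncovered point and branch over the $k$ tracks to which it can be fed. A branch is abandoned when a track fails.

By Lemma~\ref{lem:track}, the search tree has depth at most $kJ+1$, whatever the value of $r$. Each node costs $O(kn)$ plus a function of $J$ and $\eps$. If $\opt_k(P,C)\le1$, the branch that feeds points according to an optimal partition never fails, so it ends in a cover.

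The farthest-point rule \cite{Gonzalez} finds, at cost $O(kn)$, a cover of radius $r_0\le2\opt_k(P,C)$. If $r_0>0$, run the test for $r=(1+\eps)^jr_0/2$, $j=0,1,\dots$, until it succeeds. This takes $O(1/\eps)$ runs and gives radius at most $(1+\eps)^2\opt_k(P,C)$. Finally, replace $\eps$ by $\eps/3$.
\end{proof}

\section{No Smaller Core-Sets and No Faster Schemes}\label{sec:lower}

Throughout this section, $X$ is infinite-dimensional, and $\eta\in(0,\frac15]$ is fixed with $(1+2\eta)(1+3\eta)\le\lambda$. Distances refer to the norm $\|\cdot\|$ of $X$.

\subsection{Simulating Convex Sets by One Container}

The following lemma turns any system of convex constraints in $X$ into a covering problem for a single, slightly perturbed norm.

\begin{lemma}[Simulation]\label{lem:sim}
Let $(K_u)_{u\in U}$ be finitely many nonempty polytopes in $B_X$, lying in a finite-dimensional subspace $Z$. Let $0<\delta\le1$, $\eps=\eta^2\delta/3$ and $M=\lceil32/\eps^2\rceil$. There are a norm $\nu$ on $X$ with
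\begin{equation}\label{eq:nu}
\frac{\|x\|}{1+2\eta}\le\nu(x)\le(1+3\eta)\|x\|\qquad(x\in X)
\end{equation}
and a set $P$ of distinct points $e_{u,i}$, $(u,i)\in U\times[M]$, with $\|e_{u,i}\|\le1+\eta$, such that the following hold.
\begin{enumerate}
\item[(a)] $\nu(e_{u,i}-\eta z)\le1$ for all $u$, $i$ and $z\in K_u$.
\item[(b)] If $k\le2$ and $P$ is covered by $k$ balls of $\nu$-radius $1+\eps$, then there are $k$ points in $X$ such that every $K_u$ is within distance $\delta$ of one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=U\times[M]$. The annihilator of $Z$ in $X^*$ is infinite-dimensional. By Proposition~\ref{prop:facts}(a) it contains a $\zeta$-copy $(f_v)_{v\in V}$ of $\ell_2^{|V|}$, where $\zeta$ is so small that $(1-2\zeta)^{-1}\le1+\eta$. Then
\begin{equation}\label{eq:bessel}
\sum_{v\in V}f_v(x)^2\le\|x\|^2\qquad(x\in X).
\end{equation}
By \eqref{eq:lift} there are $e_v$ with $\|e_v\|\le1+\eta$, $f_v(e_v)=1$ and $f_w(e_v)=0$ for $w\ne v$.

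Let $h_u(a)=\max_{z\in K_u}a(z)$. For $v=(u,i)$ and $a\in B_{X^*}$, define
\[\ell_{v,a}:=\big(1+\eta a(e_v)-\eta^2h_u(a)\big)f_v-\eta a,\qquad\nu(x):=\max\Big\{\frac{\|x\|}{1+2\eta},\ \sup_{v,a}|\ell_{v,a}(x)|\Big\}.\]
The coefficient $\omega_{v,a}$ of $f_v$ differs from $1$ by at most $\eta+2\eta^2\le2\eta$. So $\|\ell_{v,a}\|\le1+3\eta$, which gives \eqref{eq:nu}. For every $c\in X$,
\begin{equation}\label{eq:ell}
\ell_{v,a}(e_v-c)=1+\eta^2\big(a(c/\eta)-h_u(a)\big)-\omega_{v,a}f_v(c).
\end{equation}

(a) Let $c=\eta z$ with $z\in K_u$. Then $\|e_v-c\|\le1+2\eta$, and all $f_w$ vanish at $c$. By \eqref{eq:ell}, $\ell_{v,a}(e_v-c)\in[1-2\eta^2,1]$. For $w\ne v$ we have $|\ell_{w,a}(e_v-c)|=\eta|a(e_v-c)|\le1$.

(b) We may assume that each ball meets $P$. Its center $c_j$ then satisfies $\|c_j\|\le1+\eta+(1+2\eta)(1+\eps)\le4$. By \eqref{eq:bessel}, fewer than $16/\eps^2$ indices $v$ have $|f_v(c_j)|>\eps$. So for every $u$ there is a $v=(u,i)$ with $|f_v(c_j)|\le\eps$ for all $j$. Let $c_j$ be the center of a ball containing this $e_v$. By \eqref{eq:ell},
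\[\eta^2\big(a(c_j/\eta)-h_u(a)\big)\le3\eps\qquad\text{for all }a\in B_{X^*}.\]
The supremum of the bracket over $a$ is $\dist(c_j/\eta,K_u)$. So the points $c_j/\eta$ are as required.
\end{proof}

We will take for $C$ the unit ball of $\nu$ in a finite-dimensional subspace $W\supset Z\cup P$. Its dimension can be any number that is at least $\dim Z+|P|$. By \eqref{eq:nu}, every $0$-symmetric container $D\subset W$ with
\begin{equation}\label{eq:sandwich}
C\subset D\subset(1+2\eta)B_X
\end{equation}
belongs to $\CC(X,\lambda)$. This includes $D=C$.

\subsection{Core-Sets}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The upper bounds in (i) and (ii) follow from \eqref{eq:radii} and Lemma~\ref{lem:beta}. For (i), note that $p=p(X^*)>1$ by Proposition~\ref{prop:facts}(b), and that $X^*$ has every type less than $p$. In case (iii) the class contains all $0$-symmetric containers, so the claim is \cite[Theorem 1.2]{BK}.

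For the lower bounds we apply Lemma~\ref{lem:sim} to a system of the kind used in \cite{Iv3,IK}. Let $p=p(X^*)$, let $m\geq1$, and let $a_1,\dots,a_{2m}\in X^*$ be a $\frac14$-copy of $\ell_p^{2m}$. Put $\gamma=\frac12m^{-1/p'}$. By \eqref{eq:lift}, for every $m$-element set $I\subset[2m]$ there is a $z_I\in B_X$ with $a_u(z_I)=\gamma$ for $u\in I$ and $a_u(z_I)=0$ for $u\notin I$. Put
\[K_u:=\conv\{z_I:u\in I\}\qquad(u\in[2m]).\]
Any $m$ of these sets have a common point.

The functionals $\bar a_u=a_u-\frac1{2m}\sum_ia_i$ have norm at most $2$ and sum to zero, and $\bar a_u=\gamma/2$ on $K_u$. Every $y\in X$ satisfies $\bar a_u(y)\le0$ for some $u$, and then $\dist(y,K_u)\ge\gamma/4$.

Apply Lemma~\ref{lem:sim} with $\delta=\gamma/5$, that is, with $\eps=\eta^2m^{-1/p'}/30$. By (a), every subset of $P$ with at most $m$ points has radius at most $1$. By (b), $R(P,C)>1+\eps$. Hence
\[\kappa\big(d,\ \eta^2m^{-1/p'}/30\big)>m\qquad\text{for all }d\ge4^m+2mM.\]
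For $p>1$ this gives $\sup_d\kappa(d,\eps)=\Omega(\eps^{-p'})$. If $X$ has trivial type, then $p=1$, so $\eps$ and $M$ do not depend on $m$, and we obtain $\kappa(d,\eps)=\Omega(\log d)$.
\end{proof}

\begin{remark}[The inequality proposed in \cite{BK}]
The final question of \cite{BK} is on which classes $R_k/R_l\le k(l+1)/(l(k+1))$ holds for all $l\le k$. This inequality would give core-sets of size $O(1/\eps)$. Since $p'\ge2$, it holds on no class $\CC(X,\lambda)$ with $\dim X=\infty$. Its intended consequence, dimension independent core-sets, holds exactly when $X$ has nontrivial type.
\end{remark}

\subsection{Two Centers}

A single center only has to satisfy convex constraints. With a second center we can force the first to lie near one of many isolated points, and we can hide from the oracle which of these points is admissible.

Let $0<\theta\le1$. Call a set $\Sigma\subset\{\pm1\}^h$ with $|\Sigma|\ge2$ \emph{$\theta$-splitting} if every random $\sigma\in\Sigma$ that takes each value with probability at most $\frac12$ has a coordinate $i$ with $|\E\sigma_i|\le1-\theta$.

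\begin{theorem}[Hidden centers]\label{thm:hidden}
Let $\Sigma\subset\{\pm1\}^h$ be $\theta$-splitting and $\gamma>0$. Suppose there are $a_1,\dots,a_h\in B_{X^*}$ and $z_\sigma\in B_X$, $\sigma\in\Sigma$, with
\[a_i(z_\sigma)=\gamma\sigma_i\qquad(i\in[h],\ \sigma\in\Sigma).\]
Put $Z=\mathrm{span}\{z_\sigma\}$, $\eps=\eta^2\gamma\theta/9$ and $M=\lceil32/\eps^2\rceil$. Then every approximation scheme on $\CC(X,\lambda)$ has cost at least $|\Sigma|/(6M)$ on some instance with accuracy $\eps$, $k=2$, $n=(2h+1)M$ and $d=\dim Z+n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sim} with $\delta=\gamma\theta/3$ to the $2h+1$ polytopes
\[K_i^\pm:=\conv\{\pm\sigma_iz_\sigma:\sigma\in\Sigma\}\quad(i\in[h]),\qquad K_0:=\conv\Big\{\frac{z_\sigma+z_\tau}2:\sigma\ne\tau\Big\}.\]
Note that $a_i=\pm\gamma$ on $K_i^\pm$. Let $P$ and $C$ be the resulting point set and container. For $\sigma\in\Sigma$ put
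\[w_{\sigma,j}:=e_{0,j}-\eta z_\sigma\quad(j\in[M]),\qquad C_\sigma:=\conv\big(C\cup\{\pm w_{\sigma,j}:j\in[M]\}\big).\]
Since $\|w_{\sigma,j}\|\le1+2\eta$, each $C_\sigma$ satisfies \eqref{eq:sandwich} and thus lies in $\CC(X,\lambda)$.

\emph{First, $\opt_2(P,C_\sigma)\le1$.} Use the centers $\eta z_\sigma$ and $-\eta z_\sigma$. For each $i$, one of $K_i^+,K_i^-$ contains $z_\sigma$ and the other contains $-z_\sigma$. So Lemma~\ref{lem:sim}(a) shows that all points belonging to these sets are covered. The points $e_{0,j}$ lie in $\eta z_\sigma+C_\sigma$ by definition.

\emph{Second, $\opt_2(P,C)>1+\eps$.} Otherwise Lemma~\ref{lem:sim}(b) gives $y_1,y_2$ such that each polytope is within $\delta$ of one of them. Say $y_1$ is within $\delta$ of $z\in K_0$. Then $z=\E z_\sigma$ for a random $\sigma$ that takes each value with probability at most $\frac12$. So some $i$ has $|a_i(z)|\le\gamma(1-\theta)=\gamma-3\delta$. Thus $|a_i(y_1)|\le\gamma-2\delta$, and $y_1$ is within $\delta$ of neither $K_i^+$ nor $K_i^-$. Hence $y_2$ is within $\delta$ of both. This is impossible, because their distance is at least $2\gamma>2\delta$.

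\emph{Third, each $a\in C^\circ$ lies outside $C_\sigma^\circ$ for at most $2M$ elements $\sigma$.} If $\sigma\ne\tau$, then $\frac12(w_{\sigma,j}+w_{\tau,j})\in C$ by Lemma~\ref{lem:sim}(a). So for each $j$ and each sign, at most one $\sigma$ has $\pm a(w_{\sigma,j})>1$.

Now fix an oracle for $C$ and a certificate for every finite set $S$. Say that $S$ \emph{exposes} $\sigma$ if some functional of its certificate is not in $C_\sigma^\circ$. By the third claim, $S$ exposes at most $2M|S|$ elements. If $S$ does not expose $\sigma$, then by \eqref{eq:cert} the answer for $C$ is also correct for $C_\sigma$. We let the oracle for $C_\sigma$ give that answer.

Consider a scheme whose total charge is at most $Q$ on all these instances. A run on $(P,C)$ exposes at most $2MQ$ elements. For every other $\sigma$, the run on $(P,C_\sigma)$ with the same random choices is identical. By the second claim, the scheme returns $\rho>1+\eps$ on $(P,C)$ with probability at least $\frac23$. By the first claim, it does so on $(P,C_\sigma)$ with probability at most $\frac13$. Averaging over $\sigma$ gives $\frac13\ge\frac23-2MQ/|\Sigma|$.
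\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
The scheme in (i) is Theorem~\ref{thm:linear}. The schemes in (ii) and (iii) come from Theorem~\ref{thm:list} and Lemma~\ref{lem:beta}. In (ii), both $X$ and $X^*$ have nontrivial type, so $m$ and $N$ can be taken polynomial in $1/\eps$. In (iii), take $m=O((\log(d+1)/\eps)^q)$ and $N=O(\eps^{-2}\log n)$. It remains to prove the lower bounds.

(i) Suppose $X$ is not superreflexive, and fix $m$. For $N\geq1$, take the sequences of Proposition~\ref{prop:facts}(d) with $l=m(N+1)$. Index them by the pairs $(j,t)\in[m]\times\{0,\dots,N\}$ in lexicographic order. For $\mathbf t\in\{0,\dots,N\}^m$ put
\[z_{\mathbf t}:=\frac1{2m}\sum_{j=1}^m\Big(w_{j,t_j}-\frac12w_{j,0}-\frac12w_{j,N}\Big)\in B_X.\]
For $j\in[m]$ and $s\in[N]$, the functional $g_{j,s}$ vanishes on all summands but the $j$-th. Hence $g_{j,s}(z_{\mathbf t})=\frac1{8m}$ if $s\le t_j$, and $g_{j,s}(z_{\mathbf t})=-\frac1{8m}$ otherwise. So the $h=mN$ functionals $g_{j,s}$ realize a set $\Sigma$ of $(N+1)^m$ sign vectors, with $\gamma=\frac1{8m}$ and $\dim Z\le m(N+1)$.

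This set is $\theta$-splitting for $\theta=\frac1{2m}$. To see this, let $\mathbf t$ be random with $|\E\sigma_{j,s}|>1-\theta$ for all $j,s$. Then each probability $\Pr(t_j\ge s)$ is above $1-\theta/2$ or below $\theta/2$. Let $s_j\in\{0,\dots,N\}$ be the largest $s$ for which it is above $1-\theta/2$. Then $\Pr(t_j\ne s_j)<\theta$. So $\mathbf t=(s_1,\dots,s_m)$ with probability greater than $\frac12$, as required.

Theorem~\ref{thm:hidden} applies with $\eps=\eta^2/(144m^2)$. As $N\to\infty$, both $n$ and $d$ are $\Theta(N)$, and the cost is $\Omega(N^m)$.

(ii) Suppose $X$ has trivial type. Then so does $X^*$, and $X^*$ contains a $\frac14$-copy $a_1,\dots,a_h$ of $\ell_1^h$ for every $h$. By \eqref{eq:lift}, every $\sigma\in\{\pm1\}^h$ is realized by some $z_\sigma\in B_X$ with $\gamma=\frac12$.

Let $\Sigma$ be a maximal set with pairwise Hamming distances at least $h/4$. A Hamming ball of radius $h/4$ contains at most a fraction $e^{-h/8}$ of all sign vectors, so $|\Sigma|\ge e^{h/8}$. This set is $\frac18$-splitting. Indeed, suppose a random $\sigma\in\Sigma$ has $|\E\sigma_i|>\frac78$ for all $i$. Its expected distance from the coordinatewise majority vector is then less than $h/16$. So with probability greater than $\frac12$ that distance is less than $h/8$, and at most one element of $\Sigma$ is that close.

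Theorem~\ref{thm:hidden} applies with $\eps=\eta^2/144$ and $n=\Theta(h)$, and gives cost $2^{\Omega(n)}$.

(iii) If $X$ has no finite cotype, then $\CC(X,\lambda)$ contains all $0$-symmetric containers, so we may replace $X$ by $c_0$. Repeat the argument for (ii) with the first $h$ coordinate functionals and $z_\sigma=\sigma/2$. Now $\dim Z\le h$, so $d=O(n)$.
\end{proof}

\section{Classes without Distortion}\label{sec:exact}

\subsection{Families Closed under Projections}

The cube has $0$-core-sets of size two, but one of its projections needs core-sets of linear size. Let $u_1,\dots,u_N$ be the standard basis of $\R^N$. In the hyperplane $H=\{x:\sum x_i=0\}$ consider the permutohedron and the points
\[\Pi:=\sum_{i<j}[-1,1](u_i-u_j),\qquad v_i:=\sum_{j=1}^N(u_i-u_j)\quad(i\in[N]).\]
The body $\Pi$ is a linear image of the cube of dimension $\binom N2$.

\begin{lemma}[Core-radii for the permutohedron]\label{lem:perm}
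We have $R(\{v_1,\dots,v_N\},\Pi)\ge1$. Any $m<N$ of these points have radius at most $\frac N{2(N-m)}$.
\end{lemma}

\begin{proof}
Every $c\in H$ has a nonpositive coordinate, say the $i$-th. The $i$-th coordinate of $v_i-c$ is then at least $N-1$, which is the maximum of that coordinate on $\Pi$. This proves the first claim.

Let $I\subset[N]$ with $|I|=m$, and put $\rho=\frac N{2(N-m)}$. For $i\in I$ let
\[y_i:=\rho\sum_{l\notin I}\Big((u_i-u_l)-\sum_{j\in I\setminus\{i\}}(u_j-u_l)\Big).\]
Each segment of $\Pi$ is used at most once, so $y_i\in\rho\Pi$. For $i,j\in I$ we have $y_i-y_j=2\rho(N-m)(u_i-u_j)=v_i-v_j$. So $\{v_i:i\in I\}$ is a translate of $\{y_i:i\in I\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Clearly (ii) implies (i).

Assume (i), say $\kappa(C,\eps)\le m$ on $\mathcal F$ with $\eps<1$. Every segment in $-C$ is a translate of one in $C$, so $R_1(-C,C)\le1$. By \cite[Theorem 4.1]{BK}, $R_m\le mR_1$. Hence $s(C)=R(-C,C)\le(1+\eps)m$.

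Choose $N$ and $\delta$ with $2(1-\delta)(N-m)/N>1+\eps$. If $\mathcal F$ contained a $\delta$-cube of dimension $\binom N2$, it would contain a body that lies, after translation, between $(1-\delta)\Pi$ and $\Pi$. By Lemma~\ref{lem:perm}, the points $v_i$ would have no $\eps$-core-set of size $m$ for this body. This proves (iii).

Assume (iii), and let $C\in\mathcal F$. Radii do not change when $C$ is translated, so we may suppose $-C\subset s(C)C$. We claim that the dual of the norm with unit ball $C-C$ contains no $\frac\delta2$-copy of $\ell_1^h$.

Such a copy would define a surjective linear map $A:\R^d\to\R^h$ with
\[(1-\delta/2)[-1,1]^h\subset A(C-C)\subset[-1,1]^h.\]
The body $D=2A(C)$ then has width at most $2$ in each coordinate direction. After a translation, $D\subset[-1,1]^h$. For each $\sigma\in\{\pm1\}^h$ we can write $(2-\delta)\sigma=x-y$ with $x,y\in D$, and then $\sigma_ix_i\ge1-\delta$ for all $i$. So the support function of $D$ is at least $(1-\delta)|\cdot|_1$. Thus $D$ is a $\delta$-cube, contrary to (iii).

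By Proposition~\ref{prop:facts}(b), $\beta_m(C)\le Lm^{-1/p'}$ with $L$ and $p>1$ independent of $C$. Since $s(C)$ is bounded, \eqref{eq:radii} gives (ii).
\end{proof}

\subsection{Unconditional Containers}

The condition $\lambda>1$ in Theorem~\ref{thm:core}(ii) cannot simply be dropped. Special containers can do better than their perturbations, as was shown for cross-polytopes in \cite{CGJK}. The following proposition extends that result qualitatively. A container is \emph{unconditional} if it is invariant under all coordinate reflections.

\begin{proposition}[Unconditional containers of finite cotype]
For all $q<\infty$, $L$ and $\eps>0$, the numbers $\kappa(C,\eps)$ are bounded over all unconditional containers whose norm has cotype $q$ with constant $L$.
\end{proposition}

\begin{proof}
Otherwise there are such containers $C_j$ and finite sets $P_j\ni0$ with $R_j(P_j,C_j)=1$ and $R(P_j,C_j)>1+\eps$. Let $Y$ be the ultraproduct of the corresponding normed spaces along a free ultrafilter. It is a Banach lattice of cotype $q$, so it does not contain $c_0$. By \cite[Theorem 1.c.4]{LT}, it is a projection band in $Y^{**}$, and hence the range of a projection of norm one.

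Let $P\subset Y$ consist of the classes of all sequences $(x_j)$ with $x_j\in P_j$. Every finite subset of $P$ lies in a ball of radius $1$ in $Y$. By weak$^*$ compactness, $P$ lies in a ball of radius $1$ in $Y^{**}$. Projecting its center gives $c=(c_j)\in Y$ with $\|x-c\|\le1$ for all $x\in P$. But we can choose $x_j\in P_j$ with $\|x_j-c_j\|_{C_j}>1+\eps$ for every $j$, a contradiction.
\end{proof}

Two questions remain for spaces of finite cotype and trivial type. Theorem~\ref{thm:core}(ii) leaves a gap between $\log d$ and $\log^qd$, and we do not know whether $O(\log d)$ points always suffice for fixed $\eps$. We also do not know whether the quasi-polynomial cost in Theorem~\ref{thm:center}(iii) can be made polynomial in $n$ and $d$.

\begin{thebibliography}{99}\small

\bibitem{Abbasi} F.~Abbasi, S.~Banerjee, J.~Byrka, P.~Chalermsook, A.~Gadekar, K.~Khodamoradi, D.~Marx, R.~Sharma, and J.~Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. In \emph{Proc.\ FOCS}, pages 1377--1399, 2023.

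\bibitem{ABMT} K.~Adiprasito, I.~B\'ar\'any, N.~H. Mustafa, and T.~Terpai. Theorems of Carath\'eodory, Helly, and Tverberg without dimension. \emph{Discrete Comput.\ Geom.}, 64:233--258, 2020.

\bibitem{Assos} A.~Assos, I.~Attias, Y.~Dagan, C.~Daskalakis, and M.~Fishelson. Online learning and solving infinite games with an ERM oracle. In \emph{Proc.\ COLT}, 2023.

\bibitem{BHI} M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk. Approximate clustering via core-sets. In \emph{Proc.\ STOC}, pages 250--257, 2002.

\bibitem{BK} R.~Brandenberg and S.~K\"onig. No dimension independent core-sets for containment under homothetics. \emph{Discrete Comput.\ Geom.}, 49:3--21, 2013. arXiv:1010.4229.

\bibitem{CGJK} A.~Carmel, C.~Guo, S.~H.-C. Jiang, and R.~Krauthgamer. Coresets for 1-center in $\ell_1$ metrics. In \emph{Proc.\ ITCS}, 2025.

\bibitem{Charikar} M.~Charikar. Similarity estimation techniques from rounding algorithms. In \emph{Proc.\ STOC}, pages 380--388, 2002.

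\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J.\ Comput.\ System Sci.}, 69:485--497, 2004.

\bibitem{Gonzalez} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret.\ Comput.\ Sci.}, 38:293--306, 1985.

\bibitem{Iv1} G.~Ivanov. No-dimensional Helly's theorem in uniformly convex Banach spaces. \emph{Studia Sci.\ Math.\ Hungar.}, 2025. arXiv:2409.05744.

\bibitem{Iv2} G.~Ivanov. No-dimensional results of combinatorial convexity. Dimension strikes back. arXiv:2602.20035, 2026.

\bibitem{Iv3} G.~Ivanov. On Banach spaces with the Helly approximation property. arXiv:2603.22743, 2026.

\bibitem{IK} G.~Ivanov and V.~Kadets. Optimality of no-dimensional bounds in Banach spaces. arXiv:2607.04093, 2026.

\bibitem{James72} R.~C. James. Some self-dual properties of normed linear spaces. In \emph{Symposium on Infinite-Dimensional Topology}, Ann.\ of Math.\ Studies 69, pages 159--175, 1972.

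\bibitem{James78} R.~C. James. Nonreflexive spaces of type 2. \emph{Israel J.\ Math.}, 30:1--13, 1978.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach Spaces II}. Springer, 1979.

\bibitem{MP} B.~Maurey and G.~Pisier. S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \emph{Studia Math.}, 58:45--90, 1976.

\bibitem{Megiddo} N.~Megiddo. On the complexity of some geometric problems in unbounded dimension. \emph{J.\ Symbolic Comput.}, 10:327--334, 1990.

\bibitem{MS} V.~D. Milman and G.~Schechtman. \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}. Lecture Notes in Math.\ 1200, Springer, 1986.

\bibitem{MY} S.~Moran and A.~Yehudayoff. Sample compression schemes for VC classes. \emph{J.\ ACM}, 63(3), article 21, 2016.

\bibitem{Pisier73} G.~Pisier. Sur les espaces de Banach qui ne contiennent pas uniform\'ement de $\ell^1_n$. \emph{C.\ R.\ Acad.\ Sci.\ Paris}, 277:991--994, 1973.

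\bibitem{Pisier81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.

\bibitem{PisierBook} G.~Pisier. \emph{Martingales in Banach Spaces}. Cambridge University Press, 2016.

\bibitem{SBW} J.~A. Soloff, R.~F. Barber, and R.~Willett. Stability via resampling: statistical problems beyond the real line. arXiv:2405.09511, 2024.

\end{thebibliography}

\end{document}
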